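\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[DIV=12,oneside]{typearea}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\d}{\,\mathrm{d}}

\begin{document}

\title[Schauder estimates via the maximum principle]{Schauder estimates in generalized H\"older spaces\\ via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and self-contained proof of the Schauder estimate of Bae and Kassmann for integrodifferential operators whose order is a function $\vp$ and whose coefficients have modulus of continuity $\psi$. The proof consists of evaluating the operator at a maximum point of a mollified increment of the solution. It uses no heat kernels, Fourier analysis, compactness arguments or equivalent norms, and it treats variable coefficients directly. It also shows that three hypotheses of the original theorem can be dropped, among them the symmetry of the kernel at order one.
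\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A solution of a linear elliptic equation with H\"older continuous data is smoother than the right-hand side by exactly the order of the operator. For equations $Lu=f$ of second order this is expressed by the Schauder estimate
\[
\|u\|_{C^{2+\alpha}}\le c\,\big(\|u\|_{C^0}+\|f\|_{C^\alpha}\big),
\]
see \cite[Chapter 6]{GiTr83}. Analogous estimates for operators modeled on $(-\Delta)^{\beta/2}$, with $2$ replaced by $\beta\in(0,2)$, can be found in \cite{Bas09,DoKi13}. Bae and Kassmann \cite{BaKa15} replaced the two numbers $\beta$ and $\alpha$ by functions $\vp$ and $\psi$, and proved the estimate in the space $C^{\vp\psi}(\R^d)$. The purpose of this note is to derive their main theorem from calculus alone.

The proof in \cite{BaKa15} follows the scheme of \cite{Bas09}. It characterizes the spaces by second differences, and it treats constant coefficients by means of the heat kernel bounds of \cite{KKK13} for subordinate Brownian motion. It then reaches variable coefficients through cut-off functions and perturbation estimates, with separate cases according to the sizes of $\vp$ and $\vp\psi$. Later work in generalized H\"older scales, such as \cite{MiXu18,Xu18,HuZh23}, relies on Besov-type descriptions of the spaces and on the associated L\'evy processes. When $\vp$ and $\psi$ are powers, the shortest route known to us is the one of Ling and Zhao \cite{LiZh22}, see also \cite{CHZ24} and the recent article \cite{LiZh26}. It combines the Littlewood--Paley characterization of H\"older spaces and commutator estimates with the frequency localized maximum principle of Wang and Zhang \cite{WaZh11}. In \cite{LiZh22,LiZh26} that principle is proved by contradiction, using Bernstein's inequalities, compactness and the analyticity of band-limited functions.

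We now describe the setting. A positive function $g$ is \emph{almost increasing} if there is $C$ such that $g(s)\le Cg(t)$ whenever $s\le t$, and \emph{almost decreasing} if $1/g$ is almost increasing. For a positive function $\Psi$ on $(0,1]$ put
\begin{align*}
m_\Psi&=\sup\{\alpha\in\R \mid r^{-\alpha}\Psi(r)\text{ is almost increasing on }(0,1]\},\\
M_\Psi&=\inf\{\alpha\in\R \mid r^{-\alpha}\Psi(r)\text{ is almost decreasing on }(0,1]\},
\end{align*}
and $I_\Psi=[m_\Psi,M_\Psi]$. The space $C^\Psi(\R^d)$ is obtained by substituting $\Psi(r)$ for the power of $r$ in the definition of a H\"older space, see Definition~\ref{def:spaces}.

Let $\psi:(0,1]\to(0,\infty)$ satisfy $\psi(1)=1$. Let $\vp:(0,\infty)\to(0,\infty)$ be measurable with $\vp(1)=1$ and
\begin{equation}\label{eq:scaling}
a_1\lambda^{2\delta_1}\vp(r)\le\vp(\lambda r)\le a_2\lambda^{2\delta_2}\vp(r)\qquad(\lambda\ge1,\ r>0),
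\end{equation}
where $0<\delta_1\le\delta_2<1$ and $0<a_1\le1\le a_2$. In particular, $\vp$ is almost increasing and $M_\vp<2$. Set $\kappa=0$ if $M_\vp<1$ and $\kappa=1$ otherwise, and write
\[
\delta_hu(x)=u(x+h)-u(x)-\kappa\,\nabla u(x)\cdot h\,\one_{\{|h|\le1\}},\qquad
\nu(\mathrm{d}h)=\frac{\mathrm{d}h}{|h|^d\vp(|h|)} .
\]
The operator under consideration is
\begin{equation}\label{eq:L}
\cL u(x)=\int_{\R^d}\delta_hu(x)\,a(x,h)\,\nu(\mathrm{d}h),
\end{equation}
where $a$ is measurable and, for positive constants $\Lambda_1,\Lambda_2,\Lambda_3$,
\begin{equation}\label{eq:a}
\Lambda_1\le a(x,h)\le\Lambda_2,\qquad |a(x+z,h)-a(x,h)|\le\Lambda_3\psi(|z|)\qquad(x,h\in\R^d,\ 0<|z|\le1).
\end{equation}

\begin{theorem}\label{theo:main}
Assume \eqref{eq:scaling}, \eqref{eq:a}, $I_\psi\subset(0,1)$ and $I_{\vp\psi}\subset(0,1)\cup(1,2)\cup(2,3)$. There is a constant $C=C(d,\vp,\psi,\Lambda_1,\Lambda_2,\Lambda_3)$ such that, whenever $u\in C^{\vp\psi}(\R^d)$ and $f\in C^\psi(\R^d)$ satisfy $\cL u=f$,
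\[
\|u\|_{C^{\vp\psi}}\le C\big(\|u\|_{C^0}+\|f\|_{C^\psi}\big).
\]
\end{theorem}

Some comments are in order. Theorem~\ref{theo:main} contains the main result \cite[Theorem 1.2]{BaKa15} and its constant coefficient version \cite[Theorem 1.1]{BaKa15}. The former has three further hypotheses, none of which is needed here:
\begin{itemize}
\item[(i)] $\vp$ is smooth and $r\mapsto1/\vp(r^{-1/2})$ is a Bernstein function;
\item[(ii)] $\max\{M_\vp,M_\psi\}<m_{\vp\psi}$;
\item[(iii)] $a(x,h)=a(x,-h)$ if $1\in I_\vp$.
\end{itemize}

The proof rests on the inequality
\begin{equation}\label{eq:key}
\sup|w|\le\sup|\rho_R*w|+C\vp(R)\sup|\cL w|\qquad(0<R\le1),
\end{equation}
where $\rho_R$ is a mollifier at scale $R$. It holds because the kernel of $\cL$ dominates a multiple of $\rho_R/\vp(R)$. We apply it to an increment of length $r$ of a top order derivative of $u$, mollified at scale $\eps r$, and we take $R=r/\eps$. The scales below $\eps r$ and above $r/\eps$ contribute only a small fraction of the norm of $u$, precisely because $I_{\vp\psi}$ contains no integer.

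Several ideas are borrowed. Evaluating the operator at a maximum point of a piece of $u$ that lives on one scale, and estimating a commutator, is the strategy of \cite{WaZh11,LiZh22,CHZ24}. Inequality \eqref{eq:key} is a variant of the nonlinear maximum principle of Constantin and Vicol \cite{CoVi12}, who bound the fractional Laplacian from below at a maximum point of a derivative. Mollifying the equation instead of localizing the solution goes back to Trudinger \cite{Tru86} for equations of second order. What we add is the combination of \eqref{eq:key} with the three scales $\eps r$, $r$, $r/\eps$. It estimates the H\"older seminorm straight from its definition, for all orders at once, and makes the Littlewood--Paley theory and the compactness argument unnecessary. We do use the pointwise lower bound on $a$, so the degenerate kernels of \cite{LiZh22,LiZh26} are not covered.

The note is structured as follows. Section~\ref{sec:spaces} recalls the spaces and proves an interpolation inequality. In Section~\ref{sec:max} we prove \eqref{eq:key} and bound $\cL$ on convolutions of a solution. Theorem~\ref{theo:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:cont}, which is not part of the proof, explains the role of condition (iii).

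\section{Generalized H\"older spaces}\label{sec:spaces}

We write $\|\cdot\|$ for the supremum norm $\|\cdot\|_{C^0}$, and we set $\|D^ju\|=\max_{|\gamma|=j}\|D^\gamma u\|$ and $\Delta_zu(x)=u(x+z)-u(x)$. By $B_R$ we denote the open ball of radius $R$ around the origin, and by $C_b^\infty$ the space of smooth functions that are bounded together with all their derivatives. The constants $C,c_1,c_2$ depend only on $d,\vp,\psi,\Lambda_1,\Lambda_2,\Lambda_3$. Any further dependence is shown by a subscript.

\begin{definition}\label{def:spaces}
Let $I_\Psi\subset(k,k+1)$ for an integer $k\ge0$. The space $C^\Psi=C^\Psi(\R^d)$ consists of the $k$ times continuously differentiable functions $u$ for which
\[
\|u\|_{C^\Psi}=\sum_{j=0}^k\|D^ju\|+[u]_\Psi<\infty,\qquad\text{where}\quad
[u]_\Psi=\max_{|\gamma|=k}\ \sup_{0<|z|\le1}\frac{\|\Delta_zD^\gamma u\|}{|z|^{-k}\Psi(|z|)} .
\]
\end{definition}

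From now on the hypotheses of Theorem~\ref{theo:main} are in force. Put $\omega=\vp\psi$, let $n$ be the integer with $I_\omega\subset(n,n+1)$, and put $\sigma(r)=r^{-n}\omega(r)$. Fix a positive number $\theta<\min\{m_\psi,\,m_\omega-n,\,n+1-M_\omega\}$. By the definition of the indices, for $0<s\le t\le1$,
\begin{equation}\label{eq:theta}
\psi(s)\le C\Big(\frac st\Big)^{\theta}\psi(t),\qquad
\sigma(s)\le C\Big(\frac st\Big)^{\theta}\sigma(t),\qquad
\sigma(t)\le C\Big(\frac ts\Big)^{1-\theta}\sigma(s).
\end{equation}
In particular, $\psi$, $\sigma$ and $\omega$ are almost increasing. Taking $t=1$ gives $s\le C\sigma(s)$, so $C_b^\infty\subset C^\omega$. Moreover $\kappa\le n$. Indeed, if $n=0$, then $\vp=\sigma/\psi$, and \eqref{eq:theta} yields $M_\vp<1$.

All terms of lower order will be controlled by the quantity
\[
N(u)=\sum_{j=0}^n\|D^ju\|+\sup_{x\in\R^d}\int_{\R^d}|\delta_hu(x)|\,\nu(\mathrm{d}h).
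\]

\begin{lemma}\label{lem:interpolation}
For every $\eta>0$ there is $C_\eta$ such that $N(u)\le\eta[u]_\omega+C_\eta\|u\|$ for all $u\in C^\omega$. In particular, the integral \eqref{eq:L} converges absolutely for such $u$.
\end{lemma}

\begin{proof}
Let $P=\sum_{j\le n}\|D^ju\|$, and let $T_x$ be the Taylor polynomial of degree $n$ of $h\mapsto u(x+h)$. By Taylor's formula,
\begin{equation}\label{eq:taylor}
|u(x+h)-T_x(h)|\le C\omega(|h|)[u]_\omega\qquad(0<|h|\le1).
\end{equation}
Hence, for $0<r\le1$, the polynomial $y\mapsto T_x(ry)$ is bounded on $B_1$ by $\|u\|+C\omega(r)[u]_\omega$. All norms on the polynomials of degree at most $n$ are equivalent, so its coefficients $r^{|\gamma|}D^\gamma u(x)/\gamma!$ obey the same bound up to a constant. Since $r^{-n}\omega(r)=\sigma(r)\le Cr^\theta$, we get
\begin{equation}\label{eq:P}
P\le Cr^{-n}\|u\|+Cr^\theta[u]_\omega .
\end{equation}
Because $\kappa\le n$, we have $|\delta_hu(x)|\le CP$ for all $h$. For the same reason, \eqref{eq:taylor} and the bound $\psi(t)\le Ct^\theta$ give
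\[
|\delta_hu(x)|\le C|h|^\theta\vp(|h|)[u]_\omega+C|h|^{\kappa+1}P\qquad(0<|h|\le1).
\]
The function $|h|^{\kappa+1}$ is $\nu$-integrable over $B_1$ since $M_\vp<\kappa+1$, and $\nu(\R^d\setminus B_s)<\infty$ for $s>0$ by \eqref{eq:scaling}. Splitting the integral at $|h|=s\le1$, we obtain $N(u)\le Cs^\theta[u]_\omega+C_sP$. Now choose first $s$ small, and then $r$ in \eqref{eq:P} small.
\end{proof}

Fix an even function $\rho\in C_c^\infty(B_1)$ with $\rho\ge0$, $\rho(0)>0$ and $\int\rho=1$, and let $\rho_t(y)=t^{-d}\rho(y/t)$. If $u\in C^\omega$ and $g=D^\gamma u$ with $|\gamma|=n$, then
\begin{equation}\label{eq:mollify}
\|\rho_t*g-g\|\le C\sigma(t)[u]_\omega,\qquad
\|\nabla(\rho_t*g)\|\le Ct^{-1}\sigma(t)[u]_\omega\qquad(0<t\le1).
\end{equation}
Indeed, the two functions on the left are the integrals of $g(x-y)-g(x)$ against $\rho_t(y)$ and $\nabla\rho_t(y)$ respectively, and $|g(x-y)-g(x)|\le C\sigma(t)[u]_\omega$ for $y\in B_t$.

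\section{The maximum principle}\label{sec:max}

The next result is the only place where ellipticity enters.

\begin{proposition}\label{prop:max}
For every $w\in C_b^\infty$ and $0<R\le1$,
\[
\|w\|\le\|\rho_R*w\|+c_1\vp(R)\|\cL w\|.
\]
\end{proposition}

\begin{proof}
Since $\rho_R\le CR^{-d}\one_{B_R}$, $\vp$ is almost increasing and $a\ge\Lambda_1$, there is $c_1$ with
\[
\rho_R(h)\le c_1\vp(R)\,\frac{a(x,h)}{|h|^d\vp(|h|)}\qquad(x\in\R^d,\ h\ne0).
\]
Suppose that $v\in C_b^\infty$ attains its supremum at $x$. Then $\nabla v(x)=0$, so $-\delta_hv(x)=v(x)-v(x+h)\ge0$ for all $h$, and therefore
\begin{equation}\label{eq:atmax}
v(x)-\rho_R*v(x)=\int_{\R^d}\big(v(x)-v(x+h)\big)\rho_R(h)\d h\le-c_1\vp(R)\,\cL v(x).
\end{equation}
The supremum of $w$ need not be attained, so we add a bump in the usual way. Given $t>0$, choose $y$ with $w(y)+t\rho(0)>\sup w$, and let $v=w+t\rho(\cdot-y)$. Then $v(y)>\sup w$, while $v\le\sup w$ outside $y+B_1$. Thus $v$ attains its supremum, and \eqref{eq:atmax} gives
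\[
\sup w\le\|\rho_R*w\|+c_1\vp(R)\|\cL w\|+t\big(\|\rho\|+c_1\vp(R)\Lambda_2N(\rho)\big).
\]
Here $N(\rho)<\infty$ by Lemma~\ref{lem:interpolation}. Let $t\to0$, and apply the result to $-w$ as well.
\end{proof}

The equation and the continuity of the coefficients enter only through the following lemma.

\begin{lemma}\label{lem:conv}
Let $u\in C^\omega$ and $\cL u=f\in C^\psi$. If $0<R\le1$, $K\in C_c^\infty(B_R)$ and $\int K=0$, then
\[
\|\cL(K*u)\|\le C\psi(R)\|K\|_{L^1}\big([f]_\psi+N(u)\big).
\]
\end{lemma}

\begin{proof}
We have $\delta_h(K*u)=K*\delta_hu$, and Fubini's theorem applies because $N(u)<\infty$. Using the equation at the point $x-y$ and $\int K=0$, we find
\begin{align*}
\cL(K*u)(x)&=\int K(y)\int\delta_hu(x-y)\,a(x,h)\,\nu(\mathrm{d}h)\d y\\
&=\int K(y)\Big(f(x-y)-f(x)+\int\delta_hu(x-y)\big(a(x,h)-a(x-y,h)\big)\,\nu(\mathrm{d}h)\Big)\d y .
\end{align*}
By \eqref{eq:a}, the large bracket is bounded in absolute value by $\psi(|y|)\big([f]_\psi+\Lambda_3N(u)\big)$, and $\psi(|y|)\le C\psi(R)$ for $0<|y|<R$.
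\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:proof}

Let $\eps\in(0,1/2]$, to be chosen below. No constant depends on $\eps$ until that choice is made. Put $F=[f]_\psi+N(u)$. Fix $g=D^\gamma u$ with $|\gamma|=n$, and fix $z\in\R^d$ with $0<r=|z|\le1$. We claim that
\begin{equation}\label{eq:claim}
\|\Delta_zg\|\le c_2\,\sigma(r)\big(\eps^\theta[u]_\omega+\eps^{-2n-1}F\big).
\end{equation}
If $r>\eps$, this follows from $\|\Delta_zg\|\le2N(u)$ and $\eps<r\le C\sigma(r)$. So let $r\le\eps$, and set
\[
s=\eps r,\qquad R=r/\eps\le1,\qquad w=\Delta_z(\rho_s*g)\in C_b^\infty .
\]
By Proposition~\ref{prop:max},
\[
\|\Delta_zg\|\le\|\Delta_zg-w\|+\|\rho_R*w\|+c_1\vp(R)\|\cL w\|.
\]
We bound the three terms in turn. By \eqref{eq:mollify} and \eqref{eq:theta},
\[
\|\Delta_zg-w\|\le2\|g-\rho_s*g\|\le C\sigma(s)[u]_\omega\le C\eps^\theta\sigma(r)[u]_\omega .
\]
Since $\rho_R*w=\rho_s*\Delta_z(\rho_R*g)$, the same two estimates give
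\[
\|\rho_R*w\|\le r\|\nabla(\rho_R*g)\|\le C\eps\,\sigma(R)[u]_\omega\le C\eps^\theta\sigma(r)[u]_\omega .
\]
Finally, $w=K*u$ with $K=\Delta_zD^\gamma\rho_s$. This kernel has integral zero, is supported in $B_{r+s}\subset B_R$, and satisfies $\|K\|_{L^1}\le Cs^{-n}$. Lemma~\ref{lem:conv} and \eqref{eq:theta} yield
\[
\vp(R)\|\cL w\|\le Cs^{-n}\omega(R)F=C\eps^{-2n}\sigma(R)F\le C\eps^{-2n-1}\sigma(r)F .
\]
This proves \eqref{eq:claim}.

Divide \eqref{eq:claim} by $\sigma(r)$, take the supremum over $z$ and $\gamma$, and fix $\eps$ with $c_2\eps^\theta\le1/2$. Since $[u]_\omega<\infty$, we obtain
\[
[u]_\omega\le C\big([f]_\psi+N(u)\big).
\]
Lemma~\ref{lem:interpolation} with a small $\eta$ turns this into $[u]_\omega\le C\big([f]_\psi+\|u\|\big)$. Applying the lemma once more, with $\eta=1$, we conclude that
\[
\|u\|_{C^{\vp\psi}}\le[u]_\omega+N(u)\le C\big(\|u\|_{C^0}+[f]_\psi\big),
\]
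and the theorem is proved. \qed

\section{On the continuity of $\cL$}\label{sec:cont}

The perturbation method requires bounds from $C^{\vp\psi}$ to $C^\psi$ for operators of the form \eqref{eq:L}, compare \cite[Theorem 1.3]{BaKa15}. Such bounds can fail without condition (iii). For example, let $d=1$, $\vp(r)=r$, $\psi(r)=r^\alpha$ with $0<\alpha<1$, and $a(x,h)=1+\one_{\{h>0\}}$. Then $\cL e^{i\xi x}=m(\xi)e^{i\xi x}$, where, as $\xi\to\infty$,
\[
\operatorname{Im}m(\xi)=\int_0^\infty\big(\sin(\xi h)-\xi h\one_{\{h\le1\}}\big)\frac{\mathrm{d}h}{h^2}=-\xi\log\xi+O(\xi).
\]
For $u(x)=\sin(\xi x)$ and large $\xi$, the quotient $\|\cL u\|_{C^\alpha}/\|u\|_{C^{1+\alpha}}$ is therefore at least a constant multiple of $\log\xi$.

Theorem~\ref{theo:main} holds for this operator nevertheless. The logarithm comes from the gradient term in $\delta_h$, which vanishes at the maximum point in \eqref{eq:atmax}. Moreover, the only upper bound we use for $\cL$ is the one in the supremum norm provided by Lemma~\ref{lem:interpolation}.

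\end{document}
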